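# A step running into vacuum: long-time asymptotics for the dispersionless Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dispersionless Camassa–Holm equation with a nonnegative initial momentum that tends to $c>0$ as $x\to-\infty$ and decays as $x\to+\infty$. Eckhardt and Kostenko constructed global solutions for such data and raised the question of their long-time behaviour.

We answer it for short-range steps. The solution tends to $c$ in the domain $x\le 3ct/4$. In the domain $3ct/4<x<2ct$ it approaches a smooth modulated elliptic wave with two moving branch points, whose phase we compute. The asymptotics is uniform across the trailing edge $x=3ct/4$.

Near the leading edge the solution splits into peakons of height $2c$ generated by the continuous spectrum, and we find the position of each of them. The momentum may vanish on intervals and may contain point masses.

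## 1. Introduction

The study of step-like data for dispersive equations began with Gurevich and Pitaevskii [1], who described the Korteweg–de Vries shock by a modulated elliptic wave. Khruslov [2] proved that its front splits into asymptotic solitons. For the modified equation this was done in [3], and the two descriptions were compared in [4]. We consider the Camassa–Holm equation
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},\tag{1.1}$$
with
$$u(x,0)\to c>0\quad(x\to-\infty),\qquad u(x,0)\to0\quad(x\to+\infty).\tag{1.2}$$

For a step between two *positive* levels, which is equivalent to adding linear dispersion, Grava, Pierce and Tian [5] solved the Whitham equations, and Minakov [6] obtained asymptotics by the Riemann–Hilbert method. That method rests on the Liouville transformation and needs a smooth, strictly positive momentum. It does not apply to (1.2), where the wave runs into vacuum. For decaying solutions of (1.1) the spectrum is discrete, and Eckhardt and Teschl [7] proved resolution into peakons.

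Eckhardt and Kostenko [8] constructed the global flow for data (1.2). They raised the question of the long-time behaviour and gave as their first example the profile which, in our orientation, is
$$u(x,0)=1-e^{x}\ln(1+e^{-x}).\tag{1.3}$$
Chang, Eckhardt and Kostenko [9] then treated steps built from infinitely many peakons, with spectral measures of Laguerre type. They followed each fixed peakon and found that the distances grow logarithmically. Their method requires finite spectral moments, so it excludes (1.3). To our knowledge, the bulk of the wave has not been described for any data of type (1.2).

By scaling we set $c=1$. We assume that $m_0=m(\cdot,0)$ is a nonnegative measure, that it is a function of bounded variation on some half-line $(-\infty,b]$, and that
$$\int_{-\infty}^b(1+|x|)\,|m_0(x)-1|\,dx<\infty,\qquad \int_{\mathbb R}e^x\,dm_0<\infty.\tag{1.4}$$
This class contains (1.3) and the pure step $m_0=\mathbf 1_{x<0}$. The data determine an inverse transmission coefficient $a(k)$, eigenvalues $w_1>\dots>w_J>2$ with weights $\gamma_j$, and threshold constants $a_0>0$, $\beta=\pm\frac12$ (Lemma 2.1).

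For $\frac12<v_1<2$ define $v_2\in(0,v_1)$, $v_0$ and $\xi$ by
$$v_0+\frac{v_1+v_2}2=1,\qquad\int_{v_2}^{v_1}(v-v_0)\sqrt{\frac{(v_1-v)(v-v_2)}{v^3(2-v)}}\,dv=0,\tag{1.5}$$
$$\xi=2-\int_2^\infty\Big[(v-v_0)\sqrt{\frac{(v-v_1)(v-v_2)}{v^3(v-2)}}-1\Big]dv.\tag{1.6}$$
By Lemma 2.3, this makes $v_0,v_1,v_2$ functions of $\xi\in(\frac34,2)$. Put
$$\varpi(v)=\sqrt{\frac{v}{|(v-2)(v-v_1)(v-v_2)|}},\qquad V=1+\frac{v_1+v_2}2,\qquad L=2\int_{v_2}^{v_1}\varpi\,dv.$$
Let $U(\cdot\,;\xi)$ be the even $L$-periodic function with
$$U\Big(\int_{v_2}^v\varpi\,;\xi\Big)=V-v,\qquad v_2\le v\le v_1.\tag{1.7}$$
It is a smooth periodic travelling wave of (1.1) with speed $V$, and $|U'|\le2$. Finally, with $a$ evaluated at $k=\sqrt{2/v-1}$, put
$$x_0=-\frac L4+2\sum_{j=1}^J\int_2^{w_j}\varpi\,dv-\frac2\pi\Big(\int_{v_1}^2-\int_0^{v_2}\Big)\ln|a|\,\varpi\,dv.\tag{1.8}$$

**Theorem 1.1.** *Let $\eta>0$ and $\xi=x/t$. As $t\to\infty$, uniformly for $x\le(2-\eta)t$,*
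$$u(x,t)=\begin{cases}1+o(1),&\xi\le\frac34,\\[2pt] U\big(x-V(\xi)t-x_0(\xi);\xi\big)+o(1),&\xi>\frac34.\end{cases}$$

To describe the front, set $w_n=2$ for $n>J$ and
$$y_j(t)=w_jt+\ln\gamma_j+2\sum_{i<j}\ln\Big(\frac{w_i}{w_j}-1\Big),\qquad 1\le j\le J,$$
$$y_{J+n}(t)=2t-(2n-1+\beta)\ln2t+\ln\frac{\Gamma(n)\Gamma(n+\beta)}{2\pi a_0^2}+2\sum_{j=1}^J\ln\Big(\frac{w_j}2-1\Big),\qquad n\ge1.\tag{1.9}$$

**Theorem 1.2.** **A)** *For every $N\ge1$, as $t\to\infty$, uniformly for $x\ge\frac12(y_N+y_{N+1})$,*
$$u(x,t)=\sum_{n=1}^Nw_ne^{-|x-y_n(t)|}+o(1).$$
**B)** *If $t_i\to\infty$ and $x_i/t_i\to2$, then a subsequence of $u(x_i+\cdot\,,t_i)$ converges locally uniformly either to zero or to a peakon $2e^{-|\,\cdot\,-y|}$.*

**Comment 1.1.** Although the right state has no dispersion, the bulk of the wave is not a train of peakons, since $v_2>0$ on every ray $\frac34<\xi<2$. The edges $\frac34$ and $2$ agree with the formal vacuum limit of the Whitham solution in [5].

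**Comment 1.2.** For the pure step $a(k)=(k+i)/2k$, and for (1.3) $|a(k)|=1/|k|$. In both cases $J=0$ and $\beta=\frac12$.

**Comment 1.3.** The two theorems give the shape of the solution on the whole line. In the layer $\ln t\ll2t-x\ll t$ we do not determine the positions of the peakons. We give no rate for the remainders, and the infinite-peakon steps of [9] lie outside our class.

The proof of Theorem 1.1 follows Widom's extremal method [10] (see [11] for varying weights), with a phase function in the spirit of [12, 6]. Approximate extremal functions are corrected by Hörmander's $\bar\partial$-estimate, a device used for planar orthogonal polynomials in [13].

Section 2 fixes the notation. Sections 3 and 4 prove the two theorems, and Section 5 compares their phases. The technical lemmas are proved in Appendices 1 and 2.

## 2. Preliminaries

We use three spectral variables,
$$z=1+k^2=2/v,$$
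and transfer functions and measures between them without change of notation.

**• The spectral problem.** Let $\psi(z,x)$ solve
$$-4\psi''+\psi=zm\psi,\qquad e^{x/2}\psi\to1\quad(x\to+\infty).$$
In the coordinate $e^{-x}$ this is a Krein string with mass $e^xdm$. By $u$ we mean the global conservative weak solution of [8], after the reflection $(x,t)\mapsto(-x,-t)$. Its momentum stays nonnegative, and its spectral measure evolves by
$$d\sigma_t=e^{tv}d\sigma_0.$$
We write $\|\cdot\|$ for the norm of $L^2(\sigma_t)$. We use the following standard facts about strings [14, 15]; see also [8].

(i) The total mass is $\int e^xdm=2\int v\,d\sigma_t$, so it is finite for all $t$.

(ii) As functions of $k$, both $\psi$ and $\psi'$ are entire, of exponential type and of Cartwright class. Moreover,
$$F_x:=e^{x/2}\psi=\prod_i\Big(1-\frac{f_i}v\Big),\quad f_i>0,\qquad M(x):=\sum_if_i=\frac12\int_x^\infty(1-e^{x-y})\,dm(y).\tag{2.1}$$

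(iii) The Weyl solution at $-\infty$, normalized by $\psi_-'\psi-\psi_-\psi'=1$, is
$$\psi_-(z,x)=e^{x/2}+z\int\frac{\psi(\zeta,x)}{\zeta-z}\,d\sigma_t(\zeta).\tag{2.2}$$

(iv) Equip $H^1(\mathbb R)$ with the norm $(\int |f'|^2+\frac14|f|^2)^{1/2}$, and let $T$ be the operator with quadratic form $\frac12\int|f|^2dm$. The unit vector $\delta_x=e^{-|\,\cdot\,-x|/2}$ represents evaluation at $x$. Its spectral measure $\nu_x(dv)$ with respect to $T$ equals $\psi^2d\sigma_t$, plus possibly an atom at $v=0$, and
$$G:=\psi_-\psi=\int\frac{v\,d\nu_x(v')}{v-v'},\qquad u(x,t)=\int v\,d\nu_x,\qquad\|\psi(\cdot,x)\|\le1.\tag{2.3}$$

**• Scattering data.** At $t=0$ let $f(k,x)\sim e^{-ikx/2}$ be the Jost solution at $-\infty$. Define $a$ by $\psi=a(k)f(-k,x)+a(-k)f(k,x)$.

**Lemma 2.1.** *The measure $\sigma_0$ consists of finitely many masses $\gamma_j$ at points $z=e_j=2/w_j\in(0,1)$ and of the part*
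$$\frac{dk}{\pi z|a(k)|^2},\qquad k>0.$$
*The function $|a|$ is continuous and positive for $k>0$, and $\int_0^\infty|\ln|a||\,dk/z<\infty$. As $k\to+0$, $|a(k)|\sim a_0k^{-\beta-1/2}$ with $a_0>0$ and $\beta=\pm\frac12$.*

We also need a version of de Branges' reproducing property.

**Lemma 2.2.** *Let $\tau$ be the exponential type of $\psi(\cdot,x)$ in $k$. Suppose that $F\in L^2(\sigma_t)$ is entire in $z$ and that $|F|\le Ce^{\tau'|\operatorname{Im}k|}$ with $\tau'<\tau$. Then*
$$\int F\psi\,d\sigma_t=e^{x/2}F(0),\qquad\text{and hence}\qquad e^{x/2}|F(0)|\le\|F\|.$$

**• The phase function.**

**Lemma 2.3.** *For each $v_1\in(\frac12,2)$ the system (1.5) has a unique solution. The function $v_2(v_1)$ decreases continuously from $\frac12$ to $0$, and $\xi(v_1)$ increases continuously from $\frac34$ to $2$. Both are strictly monotone.*

Fix $(x,t)$ with $\xi=x/t<2$. There are two cases.

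*Case I*, $\xi\le\frac34$. Put $S=[1,\infty)$, $z_1=z_2=4$ and
$$s=\frac{t-x}2,\qquad q=1-\frac t{8s}+\frac t{8s}\,\frac{(z-4)^2}{z^2}.$$

*Case II*, $\xi>\frac34$. Put $z_i=2/v_i$, $S=[1,z_1]\cup[z_2,\infty)$ and
$$s=\frac t2v_0\sqrt{v_1v_2},\qquad q=\frac{(z-z_0)\sqrt{(z-z_1)(z-z_2)}}{z^2}.$$
The root is cut along the gap $(z_1,z_2)$ and behaves like $z$ at infinity.

In both cases $q\ge0$ on $S$. Let $\Omega=\mathbb C\setminus S$, and for $\operatorname{Im}k>0$ let
$$h=-is\int_0^kq\,dk,\qquad g=h-\frac tz.$$
In Case I, $h=-ik(s+t/z)$. In Case II,
$$dh=\frac t2(v-v_0)\sqrt{\frac{(v-v_1)(v-v_2)}{v^3(v-2)}}\,dv.$$
Thus, by (1.5) and (1.6), $g$ is holomorphic at $z=0$, $\operatorname{Re}g$ is harmonic in $\Omega$, and
$$g(0)=-\frac x2,\qquad\operatorname{Re}h=0\ \text{ on }S,\qquad\operatorname{Re}h<0\ \text{ in the gap}.\tag{2.4}$$
As an even function of $k\in\mathbb C$, $\operatorname{Re}g$ is subharmonic, with Riesz measure $\pi^{-1}sq\,dk$ on the preimage of $S$. For $\xi\le2-\eta$ the explicit formulas give constants $C,c_0>0$ such that
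$$s\ge c_0t,\qquad h(e_j)\ge c_0s,\qquad|\nabla_k\operatorname{Re}g|+\big|\operatorname{Re}g-s|\operatorname{Im}k|\big|\le Cs.\tag{2.5}$$

**• Potential theory in $\Omega$.** Let $\mathcal G$ be the Green function of $\Omega$, and let $\mathcal P[\phi]$ be the solution of the Dirichlet problem with data $\phi$. Let $\mathcal M$ be the positive harmonic function which vanishes on $S$ and satisfies $0\le\mathcal M-|\operatorname{Im}k|\le C$. Then
$$\operatorname{Re}g=s\mathcal M-t\,\mathcal P[1/z].$$

In Case II, for $\mu\in[z_1,z_2]$, put
$$\rho_\mu=\frac{1-z/\mu}{\sqrt{(1-z/z_1)(1-z/z_2)}},\quad\rho_\mu(0)=1,\qquad d\nu^\mu=\frac{2\rho_\mu}{\pi z}\,dk\ \text{ on }S\quad(k>0).$$
In Case I put $\rho_\mu=1$ and drop all terms containing $\mathcal G(\cdot,\mu)$. Cauchy's formula gives $\rho_\mu/\sqrt{1-z}=\int(1-z/\zeta)^{-1}d\nu^\mu(\zeta)$. Hence $\nu^\mu$ is a probability measure, and
$$\int v\,d\nu^\mu=V-\frac2\mu\ \text{ in Case II},\qquad\int v\,d\nu^\mu=1\ \text{ in Case I}.\tag{2.6}$$
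On $S$, uniformly in $\mu$ and $\xi\le2-\eta$,
$$\rho_\mu\le C\big(1+|z-z_1|^{-1/2}+|z-z_2|^{-1/2}\big).\tag{2.7}$$
The harmonic measure of $\Omega$ at $z=0$ is $\nu^{\mu_0}$ for a certain $\mu_0\in[z_1,z_2]$.

In Case II we also use the following objects.

- $Y=\sqrt{(1-z)(1-z/z_1)(1-z/z_2)}$ is holomorphic in $\Omega$, with $Y(0)=1$. Note that $|dz|/|zY|=\varpi\,|dv|$.
- $\omega(z)$ is the harmonic measure of $[1,z_1]$.
- $\mathcal F[f]$ is the flux of $\nabla f$ out of a tight loop around $[1,z_1]$, divided by $2\pi$. In particular $\mathcal F[\mathcal G(\cdot,\zeta)]=\omega(\zeta)$.

On the gap,
$$\frac d{dz}\mathcal G(z,0)=\frac{1-z/\mu_0}{z|Y|},\qquad\omega'=-\frac1{I|Y|},\qquad I=\int_{z_1}^{z_2}\frac{dz}{|Y|}\le C.\tag{2.8}$$

**Lemma 2.4.** *In Case II,*
$$\Phi(z):=2\mathcal G(z,0)-L\omega(z)=-2\operatorname{Re}\int_{z_2}^z\frac{d\zeta}{\zeta Y(\zeta)}.$$
*For $f=r\mathcal M+\mathcal P[\phi]$,*
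$$2f(0)-L\mathcal F[f]=\ell[\phi]:=\frac2\pi\Big(\int_{v_1}^2-\int_0^{v_2}\Big)\phi\,\varpi\,dv,\qquad\text{and}\qquad\ell[1/z]=V.$$

Lemmas 2.1–2.4 are proved in Appendix 2.

## 3. Proof of Theorem 1.1

Take any sequence of points $(x,t)$ with $t\to\infty$ and $\xi\le2-\eta$. It suffices to prove the assertion along a subsequence. We may therefore assume that the same case occurs throughout and that $z_1,z_2$ converge. All limits below refer to this sequence. Put $\Psi=\psi(\cdot,x,t)$, and let $\tau$ be its type.

**The model function.** Let $r$ be a real parameter that stays bounded along the sequence. Let $A$ be either $|a|$ or a *regular amplitude*
$$A=B(v)P(z),\qquad P=\Big(\frac{(z-z_1)(z-z_2)}{z^3}\Big)^8,$$
where $B$ is a fixed polynomial, positive on $[0,2]$. We define a holomorphic function $K$ in $\Omega$ by $K(0)>0$ and
$$\ln|K|=\operatorname{Re}g+r\mathcal M+\mathcal P[\ln A]-\sum_j\mathcal G(\cdot,e_j)+\frac12\ln|\rho_\mu|-\frac\iota2\,\mathcal G(\cdot,\mu).\tag{3.1}$$
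In Case II the point $\mu$ and the sign $\iota=\pm1$ are fixed by requiring that $K$ be single-valued:
$$\frac\iota2\,\omega(\mu)\equiv\mathcal F\big[\operatorname{Re}g+r\mathcal M+\mathcal P[\ln A]\big]-\sum_j\omega(e_j)-\frac14\pmod1.\tag{3.2}$$
This is always solvable, since $\omega$ decreases from $1$ to $0$ across the gap.

The function $K$ is real on $\mathbb R\setminus S$. It vanishes at the points $e_j$, and also at $\mu$ if $\iota=1$ and $\mu\in\Omega$. Its boundary values on $S$ satisfy
$$K_-=\overline{K_+},\qquad|K_\pm|^2=\rho_\mu A^2e^{-tv}.\tag{3.3}$$
By (2.4), $K(0)=e^{-x/2+\Delta(A,r)}$, where
$$\Delta(A,r)=r\mathcal M(0)+\mathcal P[\ln A](0)-\sum_j\mathcal G(0,e_j)-\frac\iota2\,\mathcal G(0,\mu).\tag{3.4}$$
Put $H=K_++K_-$ on $S$ and $H=0$ elsewhere. The next four lemmas are proved in Appendix 1.

**Lemma 3.1.** *For every polynomial $f(v)$,*
$$\int fH^2d\sigma_t=\int f\,\frac{A^2}{|a|^2}\,d\nu^\mu+o(1).$$

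**Lemma 3.2.** *If $A=|a|$ and $\tau\le s+r$, then $\int\Psi H\,d\sigma_t=e^{-\Delta(|a|,r)}+o(1)$.*

**Lemma 3.3.** *For every $\varepsilon>0$ there is a regular amplitude $A$ such that, for all late members of the sequence and all $\mu$,*
$$\int\frac{A^2}{|a|^2}\,d\nu^\mu\le1+\varepsilon,\qquad\int\Big|\ln\frac A{|a|}\Big|\,d\nu^\mu\le\varepsilon.$$

**Lemma 3.4.** *Let $A$ be regular and $\varepsilon>0$. There are entire functions $F(z)$ with $|F|\le C_Fe^{(s+r+\varepsilon)|\operatorname{Im}k|}$ such that*
$$\|F\|\le\|H\|+o(1),\qquad|F(0)|\ge(1-o(1))K(0).$$

**Two inequalities.** Lemmas 3.1 and 3.2, together with $\|\Psi\|\le1$, give
$$\tau\le s+r\quad\Longrightarrow\quad\Delta(|a|,r)\ge-o(1).\tag{3.5}$$
For the amplitude of Lemma 3.3, Lemmas 2.2, 3.1 and 3.4 give
$$\tau>s+r+\varepsilon\quad\Longrightarrow\quad\Delta(A,r)\le\varepsilon+o(1).\tag{3.6}$$
In (3.4) we have $1\le\mathcal M(0)\le C$, and the remaining terms are bounded independently of $r$. So (3.5), with a large negative constant $r$, excludes $\tau-s\to-\infty$ along any subsequence. Likewise (3.6), with a large positive $r$, excludes $\tau-s\to+\infty$. Hence $\tau-s$ is bounded, and from now on we take $r=\tau-s$.

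We claim that, with $C$ independent of $\varepsilon$,
$$|\Delta(A,r-2\varepsilon)-\Delta(|a|,r)|\le C\varepsilon+o(1).\tag{3.7}$$
By Lemma 3.3, only the last term of (3.4) needs attention.

If the gap shrinks to a point, this term tends to zero for every $\mu$, by (2.8). Otherwise $\varpi\,dv\le C(d\nu^{z_1}+d\nu^{z_2})$ on $S$. Lemmas 2.4 and 3.3 then show that the right side of (3.2) changes by $O(\varepsilon)$. By (2.8), $\iota\mathcal G(0,\mu)$ is a Lipschitz function of $\frac\iota2\omega(\mu)\in\mathbb R/\mathbb Z$. This proves (3.7).

Since $\varepsilon$ is arbitrary, (3.5)–(3.7) imply
$$\Delta:=\Delta(|a|,r)\to0.$$

**The value of $u$.** Now take $A=|a|$. We have $\|\Psi\|\le1$, $\|H\|\to1$ and $\int\Psi H\,d\sigma_t\to1$. Therefore $\|\Psi-H\|\to0$. Since $v$ is bounded on the spectrum, (2.3) and Lemma 3.1 give
$$u(x,t)=\int v\Psi^2d\sigma_t=\int v\,d\nu^\mu+o(1).$$
By (2.6), this proves the theorem in Case I. In Case II it gives $u=V-2/\mu+o(1)$.

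**The phase.** Apply Lemma 2.4 to $f=\operatorname{Re}g+r\mathcal M+\mathcal P[\ln|a|]$. Take $f(0)$ from (2.4) and (3.4), and $\mathcal F[f]$ from (3.2). The result is
$$-Vt+\ell[\ln|a|]\equiv-x+2\Delta+\sum_j\Phi(e_j)+\frac\iota2\Phi(\mu)-\frac L4\pmod L.$$
By the same lemma,
$$\Phi(e_j)=-L+2\int_2^{w_j}\varpi\,dv,\qquad\Phi(\mu)=-2\int_{v_2}^{2/\mu}\varpi\,dv.$$
In view of (1.8), we obtain
$$-\iota\int_{v_2}^{2/\mu}\varpi\,dv\equiv x-Vt-x_0-2\Delta\pmod L.$$
By (1.7), this says that $V-2/\mu=U(x-Vt-x_0-2\Delta;\xi)$. Since $|U'|\le2$ and $\Delta\to0$, Theorem 1.1 follows. ∎

## 4. Proof of Theorem 1.2

**Laguerre polynomials.** Let $W_n(v)=\prod_{i\le n}(v-w_i)$. Put $p_n=W_n$ for $n\le J$. Let $p_{J+n}$ be $W_J$ times the monic multiple of the Laguerre polynomial $L_n^{(\beta)}(t(2-v))$. Then $p_n\to W_n$ as $t\to\infty$.

By Lemma 2.1,
$$d\sigma_0\sim\frac{2^{-\beta-1}}{2\pi a_0^2}(2-v)^\beta dv\qquad(v\uparrow2).$$
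The least squared norm of a monic polynomial of degree $n$ with weight $y^\beta e^{-y}$ on $(0,\infty)$ is $n!\,\Gamma(n+\beta+1)$. Laplace's method therefore gives
$$\|vp_n\|^2\sim w_{n+1}^{2n+2}e^{y_{n+1}},\tag{4.1}$$
and this integral concentrates at $v=w_{n+1}$.

The same minimal property gives a lower bound. Suppose that, along a sequence with $t\to\infty$,
$$F_x\to v^{-n}W_n\tilde F$$
locally uniformly for $v\ne0$, where $\tilde F$ is holomorphic for $v\neq0$ and $\tilde F(w_{n+1})\ne0$. Then for every neighbourhood $\mathcal O$ of $w_{n+1}$,
$$\liminf e^{x-y_{n+1}}\nu_x(\mathcal O)\ge\tilde F(w_{n+1})^2.\tag{4.2}$$
Indeed, $d\nu_x=e^{-x}F_x^2\,d\sigma_t$ for $v>0$. For $n<J$ we keep only the atom at $w_{n+1}$. For $n\ge J$, Hurwitz's theorem shows that near $v=2$ the function $F_x$ is a monic polynomial of degree $n-J$ times a uniformly convergent nonvanishing factor. We then use the minimal property, which persists in the limit when $(0,\infty)$ is truncated to $(0,\varepsilon t)$.

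**Proof of A).** Take a sequence with $t\to\infty$ and $x\ge y_{N+1}$. Since $y_n-y_{n+1}\to\infty$, we may assume that for some $0\le d\le N$,
$$x-y_d\to-\infty,\qquad x-y_{d+1}\to\alpha\in(-\infty,+\infty],$$
where $y_0=+\infty$. Put $w=w_{d+1}$. By (2.3), it suffices to show that
$$\nu_x\to(1-\theta)\,[0]+\theta\,[w]\quad\text{weakly},\qquad\theta=e^{-|\alpha|},\tag{4.3}$$
where $[w]$ denotes the unit mass at $w$.

By (2.2),
$$\Lambda_x(v):=\frac G{F_x}=1+e^{-x/2}\int\frac{v'\psi\,d\sigma_t}{v-v'}.\tag{4.4}$$
Hence there is a monic polynomial $R_x$ of degree $d+1$ such that
$$p_{d+1}\Lambda_x=R_x+e^{-x/2}\int\frac{v'p_{d+1}(v')\psi\,d\sigma_t}{v-v'}.$$
Away from $[0,w_1]$ the last term is $O(e^{(y_{d+2}-x)/2})=o(1)$, by (4.1) and the Cauchy–Schwarz inequality.

For $v<0$ we have $0<G\le1\le F_x$, so $0<\Lambda_x\le1$ there. Thus the polynomials $R_x$ are bounded. Along a subsequence $R_x\to R$, and $\Lambda_x\to R/W_{d+1}$ locally uniformly off $[0,w_1]$.

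At infinity $\Lambda_x=1+(u+M(x))/v+O(v^{-2})$, so $M(x)$ is bounded. Since $|F_x|\le e^{M(x)/|v|}$, we may assume that $F_x\to F$ locally uniformly for $v\ne0$. We may also assume that $\nu_x\to\nu$ weakly.

The limit $F$ vanishes at all zeros of $W_d$, counted with multiplicity. Otherwise (4.2) would apply with some $n<d$, which is impossible because $e^{x-y_{n+1}}\to0$. So $F=v^{-d}W_d\tilde F$, and
$$\int\frac{v\,d\nu(v')}{v-v'}=\frac{\tilde FR}{v^d(v-w)}.$$
The right side is holomorphic for $v\ne0,w$. Therefore $\nu$ has the form (4.3) with some $\theta\in[0,1]$, and
$$\tilde FR=v^d\big(v-w(1-\theta)\big).\tag{4.5}$$

Next, multiply (4.4) by $p_d$ and integrate around $[0,w_1]$. This gives
$$R(w)=\lim e^{-x/2}\int vp_d\,\psi\,d\sigma_t.$$
By (4.1) and the concentration at $w$,
$$|R(w)|\le w^{d+1}e^{-\alpha/2}\sqrt\theta.\tag{4.6}$$

Since $\tilde F$ has no poles for $v\ne0$, equation (4.5) leaves two possibilities.

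1. $R=v^d(v-w(1-\theta))$ and $\tilde F=1$. Then (4.6) gives $\theta\le e^{-\alpha}$, and (4.2) gives $\theta\ge e^{-\alpha}$.
2. $R=v^{d+1}$ and $\tilde F(w)=\theta$. Then (4.6) gives $\theta\ge e^\alpha>0$. Now (4.2) gives $\theta\ge\theta^2e^{-\alpha}$, so $\theta=e^\alpha$.

As $\theta\le1$, in both cases $\theta=e^{-|\alpha|}$. This proves A).

**Proof of B).** The preceding argument, applied at $x=2t$, shows that $M(2t)$ is bounded. By (2.1), $|M'|\le u\le w_1$. Hence $M(x)=o(t)$ whenever $x/t\to2$. For each $\varepsilon>0$ we then have
$$\nu_x([\varepsilon,2-\varepsilon])\le C_\varepsilon\exp\big(-x+(2-\varepsilon)t+2M(x)/\varepsilon\big)\to0.$$

Let $\phi_j$ be a unit eigenvector of $T$ for the simple eigenvalue $w_j$, $j\le J$. By (4.3), $\phi_j(y_j)^2=\nu_{y_j}(\{w_j\})\to1$. Hence $\phi_j=\pm\delta_{y_j}+o(1)$ in $H^1$, and so $\nu_x(\{w_j\})=\phi_j(x)^2\to0$ whenever $x/t\to2$.

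Thus $\nu_{x_i+y}$ concentrates on $\{0,2\}$ for every fixed $y$. Equivalently,
$$T(T-2)\delta_{x_i+y}\to0\quad\text{in }H^1.$$
Since $u\le w_1$, the translated momenta have uniformly bounded mass on unit intervals. Along a subsequence they converge vaguely to a measure $m_\infty$. The translates of $u$ then converge locally uniformly to $\frac12e^{-|\cdot|}*m_\infty$.

The translated operators converge strongly to $T_\infty$. Indeed, they are uniformly bounded, and weakly convergent measures on a compact interval converge in $H^{-1}$. The vectors $\delta_y$ span $H^1$, so $T_\infty^2=2T_\infty$.

Eigenvectors for the eigenvalue $2$ are $H^1$ solutions of a second-order equation. Any two of them have zero Wronskian, so $T_\infty$ has rank at most one. Therefore $m_\infty$ is either zero or a single point mass, which must equal $4$. This proves B). ∎

## 5. Matching

For the modified Korteweg–de Vries equation, the phases of the elliptic wave and of the asymptotic solitons approach each other as the number of the soliton grows, by Stirling's formula [4]. The same comparison checks (1.8) against (1.9). The computation below is formal and is not used in the proofs.

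Let $J=0$, $\beta=\frac12$ and $\delta=2-v_1\to0$. Then $v_2$ is exponentially small in $1/\delta$, and to leading order
$$V=2-\frac\delta2,\qquad L=2\ln\frac8\delta,\qquad\xi=V-\frac{L\delta}4,\qquad x_0=-\frac{3L}4-2\ln a_0.$$
The crests of the wave correspond to $t\delta/4\approx n_*:=n-\frac14$. They lie at
$$2t-2n_*\ln2t+2n_*\ln n_*-2n_*-2\ln a_0.$$
Since $\Gamma(n)\Gamma(n+\frac12)=2\pi n_*^{2n_*}e^{-2n_*}(1+O(1/n))$, this differs from $y_n(t)$ by $O(1/n)$.

## 6. Appendix 1

**Proof of Lemma 3.1.** By (3.3) and Lemma 2.1,
$$H^2d\sigma_t=\big(1+\cos(2\arg K_+)\big)A^2|a|^{-2}d\nu^\mu.$$
By (2.7) and fact (i), the densities of the measures $A^2|a|^{-2}d\nu^\mu$ are uniformly integrable and tight. So it suffices to treat the cosine on a compact interval $\mathcal I\subset\{k>0\}$ which avoids the limit of $[z_1,z_2]$.

Consider $\ln|K|-\operatorname{Re}g$. If $A=|a|$, subtract from it the Poisson integral of $\ln|a|$ for the half-plane $\operatorname{Im}k>0$. The resulting function is harmonic and uniformly bounded in an upper neighbourhood of $\mathcal I$, and its boundary values there are uniformly smooth. Hence on $\mathcal I$,
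$$\arg K_+=-s\int q\,dk+\vartheta+\vartheta_1,$$
where $\vartheta$ is a fixed measurable function and $\vartheta_1'$ is uniformly bounded.

On $\mathcal I$ we have $q\ge c_0$ and $|q'|\le C$, while $s\to\infty$. Approximate $|a|^{-2}A^2e^{2i\vartheta}$ in $L^1(\mathcal I)$ by smooth functions and integrate by parts. The oscillating term tends to zero. ∎

**Proof of Lemma 3.2.** Consider $\varphi=\Psi\rho_\mu/(zK)$ in the half-plane $\operatorname{Im}k>0$. By (3.1), $Ke^{i(s+r)k}$ is an outer function times a finite Blaschke product. Since $\Psi$ is of Cartwright class and $\tau\le s+r$, the function $\Psi e^{i(s+r)k}$ is of Smirnov class [16]. So $\varphi$ is of Smirnov class once its finitely many poles are removed.

Over $S$, formula (3.3) gives
$$\varphi=\Psi\,\overline K\,\frac{e^{tv}}{z|a|^2},$$
which is integrable because $\Psi\in L^2(\sigma_t)$. Over the gap, $\varphi$ is integrable and odd in $k$. Thus, apart from its poles, $\varphi$ belongs to the Hardy class $H^1$, and the residue theorem applies on the real line. It yields
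$$\int\Psi H\,d\sigma_t=\frac{\Psi(0)}{K(0)}+\sum_jO\Big(\frac{|\Psi(e_j)|}{|K'(e_j)|}\Big).$$
The first term equals $e^{-\Delta(|a|,r)}$. We have $|\Psi(e_j)|\le Ce^{-t/e_j}$ because $\|\Psi\|\le1$, and $|K'(e_j)|\ge c_0e^{g(e_j)}$ by (3.1). The remaining terms are therefore $O(e^{-h(e_j)})$, and they tend to zero by (2.5). ∎

**Proof of Lemma 3.3.** Let $P_\infty$ be the limit of $P$. For $R\ge1$ put
$$A_R=\min\big\{RP_\infty,\ \max\{|a|,1/(Rz)\}\big\}.$$
The ratio $A_R/P_\infty$ extends to a continuous positive function of $v\in[0,2]$. By (2.7) and fact (i),
$$\int\frac{A_R^2}{|a|^2}\,d\nu^\mu\le1+R^{-2}\int\frac{d\nu^\mu}{z^2|a|^2}\le1+CR^{-2}.$$

As $R\to\infty$, $\ln(A_R/|a|)\to0$ almost everywhere, and it is dominated by $|\ln|a||+|\ln P_\infty|$. The convergence holds in $L^1(dk/z)$, and in $L^3$ near the limits of $z_1,z_2$. By (2.7) and Hölder's inequality, $\int|\ln(A_R/|a|)|\,d\nu^\mu\to0$ uniformly in $\mu$ and along the sequence.

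Fix a large $R$, and choose a polynomial $B$ uniformly close to $A_R/P_\infty$. It remains to replace $P_\infty$ by $P$, which changes both integrals by $o(1)$. Indeed, $P/P_\infty\to1$ uniformly away from the limits of $z_1,z_2$. Near these limits $|a|$ is bounded below, $P\to P_\infty$ uniformly, and $\ln(P/P_\infty)\to0$ in $L^3$. ∎

**Proof of Lemma 3.4.** We work in the $k$-plane. Let $Z$ be the set of real $k$ with $z_1\le z\le z_2$, and put
$$d(k)=\min\{1,\operatorname{dist}(\operatorname{Re}k,Z)\}.$$
Consider the lens $|\operatorname{Im}k|<\delta d(k)$. Here $\delta$ is a small constant, chosen so that the lens stays away from $z=0$ and $z=e_j$.

*Step 1: estimates in the lens.* Each power factor of $q$ differs from its value at $\operatorname{Re}k$ by a factor $1+O(\delta)$. In Case I we apply this to the second summand of $q$. It follows that $\operatorname{Re}q\ge c_0d^2$ in the lens, and so
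$$\operatorname{Re}h\ge c_0s\,d^2\,|\operatorname{Im}k|.\tag{6.1}$$

Comparison with the Green function of $\mathbb C\setminus[z_2,\infty)$ gives $e^{\mathcal G(z,\mu)}\le C(1+|z|)/|z-\mu|$. Hence, in Case II,
$$|\rho_\mu|\,e^{\mathcal G(z,\mu)}\le C(1+|z|)\,|(z-z_1)(z-z_2)|^{-1/2}.\tag{6.2}$$
We also have
$$\mathcal P[\ln A]=\ln|P|-24\,\mathcal G(\cdot,0)+O(1).$$
These formulas show that $|K|\le Ce^{\operatorname{Re}g+r|\operatorname{Im}k|}$ everywhere.

In the lens, off the real axis, define
$$K^*=\rho_\mu B^2P^2e^{-2t/z}/K.$$
By (3.3), $K^*_\pm=K_\mp$. Hence $K+K^*$ is holomorphic in the lens and equals $H$ on its real part. By (3.1) and (6.2),
$$|K^*|\le Cd^{\,7}|z|^{-8}e^{\operatorname{Re}g-2\operatorname{Re}h}.\tag{6.3}$$

*Step 2: the approximate entire function.* Choose an even cut-off $\chi(k)$ which equals $1$ for $|\operatorname{Im}k|<\delta d/2$, vanishes outside the lens, and satisfies $|\nabla\chi|\le C/d$. Put
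$$F_0=\frac{K+\chi K^*}{\Pi},\qquad\Pi=\prod_j\Big(1-\frac z{e_j}\Big).$$
This function is locally bounded, so the endpoints of $Z$ contribute nothing to $\bar\partial F_0$. Thus $\bar\partial F_0=K^*\bar\partial\chi/\Pi$ in the sense of distributions.

Let
$$\phi=(1+r/s)\operatorname{Re}g.$$
For large $s$ this weight is subharmonic. By (2.5), $|\nabla\phi|\le Cs$ and $\phi=\operatorname{Re}g+r|\operatorname{Im}k|+O(1)$. Estimates (6.1) and (6.3) give
$$|\bar\partial F_0|\,e^{-\phi}\le C|z|^{-8}d^{\,6}e^{-c_0\delta sd^3}\le Cs^{-2}|z|^{-8},$$
and $\bar\partial F_0$ vanishes outside the lens.

*Step 3: the correction.* Hörmander's theorem [17, Theorem 4.4.2] states that, for subharmonic $\phi$, the equation $\bar\partial E=f$ has a solution with
$$\iint|E|^2e^{-2\phi}(1+|k|^2)^{-2}\le\iint|f|^2e^{-2\phi}.$$
Apply it to $f=\bar\partial F_0$. Replacing $E$ by its even part, we may assume that $E$ is even.

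On a disc $D$ of radius $1/s$ the weight $\phi$ varies by $O(1)$. At the centre of $D$, the Cauchy–Pompeiu formula gives
$$|E|\le Cs\|E\|_{L^2(D)}+Cs^{-1}\sup_D|f|.$$
Consequently
$$|E(k)|\le Cs^{-1}(1+|k|^2)e^{\phi(k)}.\tag{6.4}$$

Now put
$$F=\Pi\,(F_0-E)\Big(\frac{\sin\varepsilon'k}{\varepsilon'k}\Big)^{2J+4},\qquad\varepsilon'=\frac\varepsilon{2J+4}.$$
This function is entire in $z$, has the required growth, and vanishes at the points $e_j$.

At $z=0$ the last factor is at least $1$. Since $K(0)\ge c_0e^{-x/2}$, estimate (6.4) gives $|F(0)|\ge(1-o(1))K(0)$.

On $[1,\infty)$ the last factor is at most $1$. The term containing $E$ is $O(s^{-1}z^{-1}e^{-tv/2})$ there, so its norm tends to zero. On $S$ we have $\Pi F_0=H$. In the gap,
$$|\Pi F_0|^2e^{tv}\le Ce^{2\operatorname{Re}h},$$
and the integral over the gap tends to zero by (2.4) and dominated convergence. Hence $\|F\|\le\|H\|+o(1)$. ∎

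## 7. Appendix 2

**Proof of Lemma 2.1.** By (1.4), the Jost solution exists and is continuous in $k$ for $\operatorname{Im}k\ge0$. The solutions at $z=1$ behave like $1$ and $x$ at $-\infty$. So they are non-oscillatory and do not lie in $H^1$. Hence the spectrum below $1$ is finite, and $1$ is not an eigenvalue.

We have
$$-ika=f'\psi-f\psi',\qquad\psi_-=\frac{if}{ka}.$$
For real $k\ne0$, $a(-k)=\overline{a(k)}$, and $a(k)\ne0$ because $\psi\not\equiv0$. Thus $\operatorname{Im}G=\psi^2/(2k|a|^2)$ for $k>0$, and Stieltjes inversion in (2.3) gives the stated density.

Up to $O(k^2)$, the Wronskian $f'\psi-f\psi'$ is the Jost function of a half-line Schrödinger operator. Its potential is $(1-m_0)/4$ on $(-\infty,b)$, and its real boundary condition is determined by $\psi(1,\cdot)$. For potentials with a first moment, the Jost function either has a nonzero limit at $k=0$ or is asymptotic to a nonzero multiple of $k$ [18]. These alternatives give $\beta=\frac12$ and $\beta=-\frac12$.

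It remains to check the logarithmic integral. The negative part of $\ln|a|$ is integrable against $dk/z$, since $\int z^{-2}|a|^{-2}dk<\infty$ by fact (i).

For the positive part, decrease $b$ so that $m_0\ge\frac12$ on $(-\infty,b]$. For $z\ge4$ the energy $\mathcal E=4|f'|^2+(zm_0-1)|f|^2$ changes only with the density $m_0$, and $|d\mathcal E|\le4\mathcal E\,|dm_0|$. Bounded variation then gives $|f|+|f'|/k\le C$ at $x=b$. Hence
$$|a|\le C\big(|\psi(z,b)|+|\psi'(z,b)|\big),$$
and both functions on the right are of Cartwright class. ∎

**Proof of Lemma 2.2.** By (2.2),
$$D(z):=F(z)\psi_-(z,x)-z\int\frac{F\psi\,d\sigma_t}{\zeta-z}=e^{x/2}F(z)+z\int\frac{F(z)-F(\zeta)}{\zeta-z}\,\psi(\zeta,x)\,d\sigma_t(\zeta).$$
The second expression shows that $D$ is entire of order at most $\frac12$.

On the imaginary $z$-axis we have $|G|\le1$. Also $\ln|\psi|=\tau|\operatorname{Im}k|+o(|k|)$ there, because $\psi$ is of Cartwright class and has only finitely many non-real zeros in $k$ [16]. Hence $F\psi_-=FG/\psi\to0$, and $D\to\int F\psi\,d\sigma_t$ in both directions along this axis.

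By the Phragmén–Lindelöf principle $D$ is constant. Its value at zero is $e^{x/2}F(0)$. ∎

**Proof of Lemma 2.3.** The second equation of (1.5) says that $v_0$ is the mean of $v$ on $(v_2,v_1)$ with respect to the weight
$$\sqrt{\frac{(v_1-v)(v-v_2)}{v^3(2-v)}}.$$
When $v_1$ or $v_2$ increases, the ratio of the new weight to the old one is an increasing function of $v$. So the mean increases, and $v_0+\frac12(v_1+v_2)$ is continuous and strictly increasing in both variables.

As $v_2\uparrow v_1$, this sum tends to $2v_1>1$. As $v_2\downarrow0$, the integral of the weight diverges at the origin, so $v_0\to0$ and the sum tends to $v_1/2<1$. This gives a unique $v_2(v_1)$, which is continuous and strictly decreasing.

The inequalities $v_2<v_0<v_1$ and the first equation of (1.5) show that $v_0,v_2\to\frac12$ as $v_1\downarrow\frac12$, and $v_0,v_2\to0$ as $v_1\uparrow2$. The corresponding limits of (1.6) are $\frac34$ and $2$.

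To prove that $\xi$ is monotone, take $v_1<\tilde v_1$ and construct $g$ and $\tilde g$ as in Section 2, with the same $t$. Then $\tilde S\subsetneq S$. The function $D=\operatorname{Re}(g-\tilde g)$ is subharmonic off $\tilde S$, vanishes on $\tilde S$, and is positive in the interior of $S\setminus\tilde S$. Moreover,
$$D=(s-\tilde s)|\operatorname{Im}k|+O(1).$$
If $s\le\tilde s$, the maximum principle would give $D\le0$, which is false. So $s>\tilde s$. Then $D$ is bounded below, harmonic in $\Omega$, and nonnegative on $S$. Thus $D(0)>0$, which by (2.4) means $\xi<\tilde\xi$. ∎

**Proof of Lemma 2.4.** The function $-2\operatorname{Re}\int_{z_2}^zd\zeta/(\zeta Y)$ is single-valued and harmonic in $\Omega\setminus\{0\}$, with singularity $-2\ln|z|$. It equals $0$ on $[z_2,\infty)$ and $-L$ on $[1,z_1]$, and it is $O(|z|^{-3/2})$ at infinity. Hence it coincides with $\Phi$.

Its inward normal derivative is $2/(z|Y|)$ on both sides of $[1,z_1]$, and $-2/(z|Y|)$ on both sides of $[z_2,\infty)$. For smooth bounded $\phi$ we have $f=O(|z|^{1/2})$, so Green's identity for $f$ and $\Phi$ has no contribution from infinity. It reads
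$$2f(0)-L\mathcal F[f]=\ell[\phi].$$
The case of general $\phi$ follows by approximation.

Finally, Cauchy's formula gives
$$\frac1{Y(z)}=\frac1\pi\Big(\int_1^{z_1}-\int_{z_2}^\infty\Big)\frac{d\zeta}{|Y(\zeta)|(\zeta-z)}.$$
Differentiating at $z=0$, we obtain $\ell[1/z]=1+z_1^{-1}+z_2^{-1}=V$. ∎
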